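\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fj}{{\mathfrak{j}}}
\newcommand{\pd}{{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Sum Rule from the Riccati Equation]{Szeg\H{o}'s Theorem for
Canonical Systems: the Sum Rule from the Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sum rule of Damanik, Eichinger and Yuditskii
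for canonical systems in the Arov gauge. The Riccati equation and the
Poisson formula give a weighted sum rule, and an energy estimate for the
same equation removes the weight. The proof uses neither the
Krein--de~Branges formula nor inner-outer factorization.
\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

The model for the sum rules of spectral theory is the identity of Szeg\H{o}
and Verblunsky,
\begin{equation}\label{e.szego}
\int_0^{2\pi}\log \mu'(\theta)\,\frac{d\theta}{2\pi}
=\sum_{n=0}^\infty\log(1-|\alpha_n|^2).
\end{equation}
In it, $\mu$ is a probability measure of infinite support on the unit
circle, $\mu'\,d\theta/2\pi$ is its absolutely continuous part, and the
$\alpha_n$ are the recursion coefficients of its orthogonal polynomials. The
two sides are finite together, so \eqref{e.szego} matches a class of
measures exactly with a class of coefficients. Simon's book \cite{S11}
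surveys results of this kind, among them the theorem of Killip and Simon
\cite{KS03} for Jacobi matrices.

Canonical systems with a finite logarithmic integral were characterized by
Bessonov and Denisov \cite{BD20,BD21} through two-sided estimates. Damanik,
Eichinger and Yuditskii \cite{DEY} then found that an exact counterpart of
\eqref{e.szego} holds when the system is written in the Arov gauge.

The proof in \cite{DEY} passes through the exponential type of the transfer
matrix. Inner-outer factorization expresses the entropy in terms of this
type, which is then evaluated by changing the gauge and quoting the
Krein--de~Branges formula \cite[Theorem~39]{dB}. The nonlinear term of the
sum rule comes entirely from the quoted theorem, so a complete proof along
these lines must include one of its proofs, such as those in
\cite{dB,Ro,BLY}.

The purpose of this note is to show that the type can be left out
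altogether. We work only with a scalar Riccati equation whose solutions stay
in the closed unit disk. On the real axis, this equation shows that the
increment of the entropy integrand is the real part of a \emph{bounded}
analytic function, to which the Poisson formula applies. On the imaginary
axis, it drives its solutions to a root of a quadratic polynomial, and this
root supplies the nonlinear term. A single estimate proves the convergence,
whether or not the root is double.

Section~\ref{s.2} states the theorem and identifies the ideas taken from
earlier work. Section~\ref{s.3} contains the whole proof.
Appendix~\ref{a.1}, on which nothing else depends, recovers the
Krein--de~Branges formula as a by-product.

\section{Setting and Main Result}\label{s.2}

We keep the notation of \cite{DEY}. A \emph{canonical system} is an initial
value problem
\begin{equation}\label{e.system}
\pd_t\fA(z,t)\fj=\fA(z,t)\bigl(-izA(t)+B(t)\bigr),\quad \fA(z,0)=I,
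\qquad \fj=\begin{bmatrix}-1&0\\0&1\end{bmatrix},
\end{equation}
where the $2\times2$ matrix functions $A\ge0$ and $B=-B^*$ are locally
integrable on $[0,\infty)$ and satisfy $\tr A\fj=\tr B\fj=0$. The solution is
entire in $z$ and has determinant one. The system is in the \emph{Arov gauge}
if $\tr B=0$ and $A+B$ is upper triangular. Written out, these conditions say
that
\begin{equation}\label{e.gauge}
A=\begin{bmatrix}a&\beta\\ \bar\beta&a\end{bmatrix},\qquad
B=\begin{bmatrix}0&\beta\\ -\bar\beta&0\end{bmatrix},\qquad
|\beta|\le a\in L^1_{\mathrm{loc}}([0,\infty)).
\end{equation}

Let $\cS$ denote the set of holomorphic functions on the upper half plane
$\bbC_+$ that are bounded in modulus by one. For a matrix $\fA=(\fa_{kl})$,
write
$$
\fA[u]=\frac{\fa_{11}u+\fa_{12}}{\fa_{21}u+\fa_{22}}.
$$
When $\int_0^\infty\tr A\,dt=\infty$, the \emph{Schur spectral function}
$w\in\cS$ is defined by
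\begin{equation}\label{e.w}
w(z)=\lim_{T\to\infty}w_T(z),\qquad w_T(z)=\fA(z,T)[0],\qquad z\in\bbC_+.
\end{equation}
The limit exists, and it is unchanged if $0$ is replaced by any member of
$\cS$; see, for instance, \cite[Proposition~1.8]{BLY}. The \emph{entropy} of
$v\in\cS$ is
$$
\cI(v)=\frac1\pi\int_\bbR\log\frac1{1-|v(x)|^2}\,\frac{dx}{1+x^2}
\in[0,\infty].
$$

\begin{theorem}[Damanik--Eichinger--Yuditskii \cite{DEY}]\label{t.main}
Let \eqref{e.system} be in the Arov gauge, with
$\int_0^\infty\tr A\,dt=\infty$. Then, as an equality in $[0,\infty]$,
\begin{equation}\label{e.main}
\cI(w)=\int_0^\infty\Bigl(\tr A(t)-2\sqrt{\det A(t)}\Bigr)\,dt.
\end{equation}
\end{theorem}

Several ingredients of our proof are known. The passage from finite intervals
to the half line, by positivity in one direction and semicontinuity in the
other, is the scheme of \cite{KS03} and also of \cite{DEY}, who follow Arov
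and Krein \cite{AK}. The idea of tracking $\log(1-|f|^2)$ along a Riccati flow
comes from the nonlinear Plancherel identity of Sylvester, Winebrenner and
Gylys-Colwell \cite{SWG} for the Helmholtz equation. The Riccati equation in
the Arov gauge appears in the work of Bessonov, Luki\'c and Yuditskii
\cite[Propositions~1.9 and~1.10]{BLY}, who also show that, in their
conventions, the root $\xi(t)$ below is almost everywhere the limit at
$i\infty$ of the Schur function of the system on $[t,\infty)$. None of these
results is assumed here. Our contribution is the exact identity
\eqref{e.weighted} together with the estimate \eqref{e.energy}.

\begin{remark}
From function theory we need Montel's theorem, Parseval's identity, and the
fact that a bounded holomorphic function $G$ on $\bbC_+$ has nontangential
boundary values almost everywhere, with
\begin{equation}\label{e.poisson}
G(iy)=\frac1\pi\int_\bbR G(x)\,\frac{y\,dx}{x^2+y^2},\qquad y>0.
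\end{equation}
\end{remark}

\section{Proof of the Main Theorem}\label{s.3}

Put $\delta=\sqrt{\det A}=\sqrt{a^2-|\beta|^2}$, so that the integrand in
\eqref{e.main} is $2(a-\delta)\ge0$. We first prove that, for all $T>0$ and
$\cE\in\cS$,
\begin{equation}\label{e.step}
\cI\bigl(\fA(\cdot,T)[\cE]\bigr)=\cI(\cE)+2\int_0^T(a-\delta)\,dt.
\end{equation}

\subsection*{The Riccati equation}
Let $z$ be a point of $\bbC_+$, or a real point at which $\cE$ has a boundary
value. For $0\le t\le T$, the nonzero vector
$$
Y=\begin{bmatrix}Y_1\\Y_2\end{bmatrix}
=\fA(z,t)^{-1}\fA(z,T)\begin{bmatrix}\cE(z)\\1\end{bmatrix}
$$
satisfies $\dot Y=(izA-B)\fj Y$, where the dot stands for $\pd_t$. That is,
\begin{equation}\label{e.Y}
\dot Y_1=-izaY_1-(1-iz)\beta Y_2,\qquad
\dot Y_2=-(1+iz)\bar\beta Y_1+izaY_2.
\end{equation}
The quantity $Y^*\fj Y=|Y_2|^2-|Y_1|^2$ is nonnegative at $t=T$ and has
derivative $-2\Im z\,(\fj Y)^*A(\fj Y)\le0$. Hence $|Y_1|\le|Y_2|$ and
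$Y_2\neq0$ on $[0,T]$. So $f=Y_1/Y_2$ belongs to $\cS$ for each $t$, equals
$\cE$ at $t=T$ and $\fA(\cdot,T)[\cE]$ at $t=0$, and solves
\begin{equation}\label{e.riccati}
\dot f=(1+iz)\bar\beta f^2-2izaf-(1-iz)\beta.
\end{equation}
The function
$$
F(z)=\int_0^T\overline{\beta(t)}\,f(z,t)\,dt
$$
is bounded and holomorphic in $\bbC_+$. By dominated convergence, the same
formula gives its boundary values.

\subsection*{The real axis}
For real $z=x$, equation \eqref{e.riccati} gives
$$
\pd_t(1-|f|^2)=2\Re\bigl((1+ix)\bar\beta f\bigr)\,(1-|f|^2).
$$
Solving this linear equation and using $1+ix=(1+x^2)/(1-ix)$, we find
$$
\log\frac1{1-|f(x,0)|^2}
=\log\frac1{1-|\cE(x)|^2}+2(1+x^2)\Re\frac{F(x)}{1-ix},
$$
where the two logarithms may both be $+\infty$. Integrate against
$$
d\omega_y(x)=\frac1\pi\,\frac{y^2}{x^2+y^2}\,\frac{dx}{1+x^2},
$$
and apply \eqref{e.poisson} to the bounded function $G(z)=F(z)/(1-iz)$. The
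result is
\begin{equation}\label{e.weighted}
\int_\bbR\log\frac1{1-|f(x,0)|^2}\,d\omega_y
=\int_\bbR\log\frac1{1-|\cE(x)|^2}\,d\omega_y+\frac{2y}{1+y}\Re F(iy).
\end{equation}
As $y\to\infty$, the two integrals increase to the two entropies in
\eqref{e.step}, by monotone convergence. Thus \eqref{e.step} will follow from
\begin{equation}\label{e.limit}
\lim_{y\to\infty}F(iy)=\int_0^T(a-\delta)\,dt.
\end{equation}

\subsection*{The imaginary axis}
Let $\xi=\beta/(a+\delta)$, with $\xi=0$ where $a=0$. Then $|\xi|\le1$ and
$\bar\beta\xi=(a+\delta)|\xi|^2=a-\delta$. For $z=iy$ with $y\ge1$, equation
\eqref{e.riccati} shows that $|\dot f|\le4ya$, and it can be written as
$$
\dot f=y(a+\delta)(f-\xi)(1-\bar\xi f)+(\bar\beta f^2-\beta).
$$
Multiply by $2(\bar f-\bar\xi)$ and take real parts. Since $|f|,|\xi|\le1$,
we have $2\Re(1-\bar\xi f)\ge|f-\xi|^2$, and therefore
\begin{equation}\label{e.energy}
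\pd_t|f|^2-2\Re(\bar\xi\dot f)\ge ya|f-\xi|^4-8a.
\end{equation}
Let $g$ be a step function, with values $g_1,\dots,g_N$ on intervals that
partition $[0,T]$. The integral of $\dot f$ over any interval has modulus at
most $2$, so
$$
\Bigl|\int_0^T\bar\xi\dot f\,dt\Bigr|
\le2\sum_{k}|g_k|+4y\int_0^Ta|\xi-g|\,dt.
$$
Integrating \eqref{e.energy} over $[0,T]$ and dividing by $y$, we obtain
$$
\int_0^Ta|f-\xi|^4\,dt
\le\frac1y\Bigl(1+8\int_0^Ta\,dt+4\sum_k|g_k|\Bigr)+8\int_0^Ta|\xi-g|\,dt.
$$
Step functions are dense in $L^1([0,T],a\,dt)$, so the left-hand side tends
to zero as $y\to\infty$. By H\"older's inequality,
$$
\Bigl|F(iy)-\int_0^T(a-\delta)\,dt\Bigr|
=\Bigl|\int_0^T\bar\beta(f-\xi)\,dt\Bigr|\le\int_0^Ta|f-\xi|\,dt\to0.
$$
This proves \eqref{e.limit}, and with it \eqref{e.step}.

\subsection*{The half line}
Fix $T$. For $s>T$ we have $w_s=\fA(\cdot,T)[\cE_s]$, where $\cE_s\in\cS$ is
the value at $t=T$ of the Riccati solution that vanishes at $t=s$. By
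Montel's theorem, $\cE_s$ converges to some $\cE\in\cS$ along a sequence
$s\to\infty$. Then $w=\fA(\cdot,T)[\cE]$, and \eqref{e.step} gives
$\cI(w)\ge2\int_0^T(a-\delta)\,dt$. Since $T$ is arbitrary,
$$
\cI(w)\ge2\int_0^\infty(a-\delta)\,dt.
$$

For the opposite inequality, let $c_k(v)$ be the Taylor coefficients of
$v\in\cS$ in the variable $\zeta=(z-i)/(z+i)$, which carries
$dx/(\pi(1+x^2))$ to normalized arc length on the unit circle. The power
series of the logarithm and Parseval's identity give
$$
\cI(v)=\sum_{n\ge1}\sum_{k\ge0}\frac{|c_k(v^n)|^2}{n}.
$$
By \eqref{e.w}, Cauchy's formula and bounded convergence,
$c_k(w_T^n)\to c_k(w^n)$ for all $n$ and $k$. Fatou's lemma and
\eqref{e.step} with $\cE=0$ now yield
$$
\cI(w)\le\liminf_{T\to\infty}\cI(w_T)=2\int_0^\infty(a-\delta)\,dt.
$$
Theorem~\ref{t.main} is proved. \qed

\appendix

\section{The Krein--de Branges Formula}\label{a.1}

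The formula quoted in \cite{DEY} can be stated as
\begin{equation}\label{e.type}
\lim_{y\to\infty}\frac{\log|\fa_{22}(iy,T)|}{y}
=\int_0^T\sqrt{\det A(t)}\,dt.
\end{equation}
It is due to Krein for strings and to de~Branges \cite{dB} in general. In the
exposition \cite{Ro}, the upper and lower bounds require different arguments.
A proof in the Arov gauge is given in \cite[Theorem~1.11]{BLY}.

For systems in the Arov gauge, \eqref{e.type} can be read off from
Section~\ref{s.3}. Take $\cE=0$, so that $Y_2$ equals $\fa_{22}(z,T)$ at $t=0$
and $1$ at $t=T$. The second equation in \eqref{e.Y} then integrates to
$$
\fa_{22}(z,T)=\exp\Bigl(-iz\int_0^Ta\,dt+(1+iz)F(z)\Bigr),
$$
and \eqref{e.type} follows from \eqref{e.limit}.

\begin{thebibliography}{99}

\bibitem{AK}
D.~Z.~Arov, M.~G.~Krein, \emph{Calculation of entropy functionals and their
minima in indeterminate continuation problems} (Russian), Acta Sci.\ Math.\
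(Szeged) \textbf{45} (1983), 33--50.

\bibitem{BD20}
R.~V.~Bessonov, S.~A.~Denisov, \emph{A spectral Szeg\H{o} theorem on the real
line}, Adv.\ Math.\ \textbf{359} (2020), 106851.

\bibitem{BD21}
R.~V.~Bessonov, S.~A.~Denisov, \emph{De Branges canonical systems with finite
logarithmic integral}, Anal.\ PDE \textbf{14} (2021), 1509--1556.

\bibitem{BLY}
R.~Bessonov, M.~Luki\'c, P.~Yuditskii, \emph{Reflectionless canonical
systems, I. Arov gauge and right limits}, Integral Equations Operator Theory
\textbf{94} (2022), Paper No.~4. Cited from arXiv:2011.05261.

\bibitem{dB}
L.~de~Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall,
Englewood Cliffs, NJ, 1968.

\bibitem{DEY}
D.~Damanik, B.~Eichinger, P.~Yuditskii, \emph{Szeg\H{o}'s theorem for
canonical systems: the Arov gauge and a sum rule}, J.\ Spectr.\ Theory
\textbf{11} (2021), 1255--1277. Cited from arXiv:1907.03267.

\bibitem{KS03}
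R.~Killip, B.~Simon, \emph{Sum rules for Jacobi matrices and their
applications to spectral theory}, Ann.\ of Math.\ (2) \textbf{158} (2003),
253--321.

\bibitem{Ro}
R.~Romanov, \emph{Canonical systems and de Branges spaces}, arXiv:1408.6022.

\bibitem{S11}
B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton
University Press, Princeton, NJ, 2011.

\bibitem{SWG}
J.~Sylvester, D.~Winebrenner, F.~Gylys-Colwell, \emph{Layer stripping for the
Helmholtz equation}, SIAM J.\ Appl.\ Math.\ \textbf{56} (1996), 736--754.

\end{thebibliography}

\end{document}
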